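\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}{Definition}

\begin{document}
\title[Hamilton Cycles in Random Lifts: a Short Proof]
{Hamilton Cycles in Random Lifts of Graphs:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\L uczak, Witkowski and Witkowski proved that the random $n$-lift of a graph $G$ is asymptotically almost surely hamiltonian if $\delta(G)\ge 5$ and $G$ has two edge-disjoint Hamilton cycles with non-bipartite union. We give a short self-contained proof, which reduces the problem to multiplying a permutation by random cycles. It needs only one Hamilton cycle in $G$, and one further paragraph lowers the degree bound to~$4$.
\end{abstract}

\maketitle

\section{Introduction}

Amit and Linial \cite{AL} introduced random lifts as a model of random graphs which look locally like a prescribed graph. Let $G$ be a finite simple graph, the \emph{base graph}, and let $[n]=\{1,\dots,n\}$. An \emph{$n$-lift} $\tilde G$ of $G$ has vertex set $V(G)\times[n]$, and $\{v\}\times[n]$ is its \emph{fiber} above $v$. Each edge $uv$ of $G$ carries a permutation $g_{uv}=g_{vu}^{-1}$ of $[n]$, and the edges of $\tilde G$ above $uv$ join $(u,i)$ to $(v,g_{uv}(i))$ for $i\in[n]$. In the \emph{random} $n$-lift these permutations are uniform, and independent for different edges. The graph $G$ is fixed throughout, and \emph{aas} (asymptotically almost surely) means with probability tending to $1$ as $n\to\infty$.

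Early work on this model concerned connectivity \cite{AL}, expansion \cite{AL2}, independence and chromatic numbers \cite{ALM}, and perfect matchings \cite{LR}. Linial \cite{Lin} asked whether the random lift of every connected regular graph of degree at least three is aas hamiltonian. Burgin, Chebolu, Cooper and Frieze \cite{BCCF} confirmed this for $K_h$ and $K_{h,h}$ with $h$ large, and Chebolu and Frieze \cite{ChF} treated complete digraphs. \L uczak, Witkowski and Witkowski \cite{LWW} then proved the following.

\begin{theorem}\label{thm:old}
If $\delta(G)\ge5$ and $G$ has two edge-disjoint Hamilton cycles whose union is not bipartite, then the random $n$-lift of $G$ is aas hamiltonian.
\end{theorem}

Their proof, the only earlier one we know, absorbs the cycles of a $2$-factor one at a time. It multiplies the ends of a path by P\'osa rotations, controls their number by a branching process, and uses the second Hamilton cycle to steer them into adjacent fibers. Our proof needs none of these steps, and its probabilistic tools are Markov's inequality and the union bound. It gives a stronger statement, which contains Theorem~\ref{thm:old}.

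\begin{theorem}\label{thm:main}
If $G$ is hamiltonian and $\delta(G)\ge5$, then the random $n$-lift of $G$ is aas hamiltonian.
\end{theorem}

A remark at the end of the paper replaces $5$ by $4$, which covers $K_5$ and $K_{4,4}$. The argument does not apply to cubic graphs such as $K_4$ (see \cite{Fbib} for this problem).

Several ingredients come from earlier work. The plan of removing the short cycles of a cycle cover and then patching the long ones with a cyclic permutation is that of Cooper and Frieze \cite{CF} and Frieze \cite{F}, as is the closing of a cycle by growing trees from both ends. Alternating paths in the base graph appear in \cite{LWW}. Dragani\'c and Keevash \cite{DK} use alternating paths together with the random labelling of a $2$-factor. What we add is a way to separate the graph from the patching. We find all the alternating cycles at once, without looking at their effect on the $2$-factor, and a symmetry of the lift shows that they act on it as uniformly random cyclic permutations.

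Section~2 translates the problem into one about permutations. Section~3 describes an algorithm and Section~4 shows that it aas finds a Hamilton cycle. The one lemma that explores the lift is proved in Section~5.

\section{Preliminaries}

Permutations are composed from right to left, and fixed points count as cycles. A \emph{cyclic permutation} with \emph{support} $S\subseteq[n]$ and \emph{length} $|S|\ge2$ permutes $S$ in one cycle and fixes all other points. Cyclic permutations are \emph{disjoint} if their supports are. We assume that $n$ is large and put $\lambda=\lceil\log_2n\rceil$.

Let $G$ be as in Theorem~\ref{thm:main}, with $V(G)=[k]$ and Hamilton cycle $H=12\dots k1$. The edges of $G$ outside $H$ are called \emph{chords}. Renumbering the fibers above $2,\dots,k$ in turn, we may assume that $g_{u,u+1}$ is the identity for all $u<k$. The other permutations remain uniform and independent, because, given those on the path $12\dots k$, each is only multiplied on both sides by fixed permutations. We write $\pi=g_{k1}$ and call the path $(1,i)(2,i)\dots(k,i)$ \emph{level} $i$. The lift of $H$ thus consists of the $n$ levels, with the end of level $i$ joined to the start of level $\pi(i)$.

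Let $D$ be the digraph on $[k-1]$ which has an arc $u\to v$, with \emph{label} $g_{u,v+1}$, whenever $\{u,v+1\}$ is a chord. In the lift, such an arc means crossing a chord and then taking one step back along a level.

\begin{defin}
A cyclic permutation $(i_0\,i_1\,\dots\,i_{s-1})$ is a \emph{switch} if $D$ has a closed walk $u_0u_1\dots u_{s-1}u_0$ such that, with indices taken modulo $s$, the label of $u_m\to u_{m+1}$ maps $i_m$ to $i_{m+1}$ for every $m$.
\end{defin}

The set of switches depends only on the permutations on the chords, so it is independent of $\pi$.

\begin{lemma}\label{lem:switch}
If $\tau$ is a product of pairwise disjoint switches and $\pi\tau$ has only one cycle, then $\tilde G$ is hamiltonian.
\end{lemma}

\begin{proof}
For each of the switches, in the notation above, cut level $i_m$ between $(u_m,i_m)$ and $(u_m+1,i_m)$. Join the first part of level $i_m$ to the second part of level $i_{m+1}$ by the edge from $(u_m,i_m)$ to $(u_{m+1}+1,i_{m+1})$. No level is cut twice, so we get $n$ disjoint paths covering $\tilde G$, the $i$th of which runs from $(1,i)$ to $(k,\tau(i))$. As $(k,\tau(i))$ is adjacent to $(1,\pi\tau(i))$, these paths link up into one cycle.
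\end{proof}

The next lemma does the patching. A count of this kind is used in \cite{CF}, and exact formulas go back to Boccara \cite{Boc}.

\begin{lemma}\label{lem:patch}
Let $\rho$ be a permutation of $[n]$, let $S$ be a set of $s\ge2$ points meeting every cycle of $\rho$, and let $\sigma$ be a uniformly random cyclic permutation with support $S$. Then $\rho\sigma$ has at most two cycles with probability at least $1/s$.
\end{lemma}

\begin{proof}
We draw the arcs $x\mapsto\rho\sigma(x)$ one by one. Those with $x\notin S$ are arcs of $\rho$, and they form no cycle. Fix $x_1\in S$ and reveal $x_{m+1}=\sigma(x_m)$ for $m=1,\dots,s-2$. The point $x_{m+1}$ is uniform among $s-m$ candidates. The new arc $x_m\mapsto\rho(x_{m+1})$ closes a cycle only if $\rho(x_{m+1})$ is the first point of the maximal path ending at $x_m$, and this happens for at most one candidate. So with probability at least
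\[
\prod_{m=1}^{s-2}\Big(1-\frac1{s-m}\Big)=\frac1{s-1}
\]
no cycle is closed. The two remaining arcs close at most two cycles.
\end{proof}

Finally, there are switches through prescribed levels. We postpone the proof of this fact to Section~5.

\begin{lemma}\label{lem:link}
There is a positive integer $p=p(G)$ with the following property. Let $r_1,\dots,r_t\in[n]$ be distinct, where $t\le\lambda^{10}$, and let $d_1,\dots,d_t$ be integers between $\lambda$ and $\lambda^{10}$. Then with probability $1-o(1)$, uniformly in these choices, there are pairwise disjoint switches $\sigma_1,\dots,\sigma_t$ such that $\sigma_j$ moves $r_j$ and has length $2pd_j$.
\end{lemma}

The idea is to apply one switch through each cycle of $\pi$, which makes all cycles long. A somewhat longer switch is then likely to meet every cycle, and by Lemma~\ref{lem:patch} it has a fair chance of merging them all.

\section{The algorithm}

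Put $s=2p\lambda^8$. The algorithm fails if any of its instructions cannot be carried out.

\smallskip

{\bf Phase 1 -- Choosing Roots}

{\em Generate $\pi$ and check that its number $q$ of cycles is at most $\lambda^2$. Let $t=q+\lambda^9$. Choose distinct points $r_1,\dots,r_t$, the roots, so that $r_1,\dots,r_q$ lie one in each cycle of $\pi$.}

\smallskip

{\bf Phase 2 -- Choosing Switches}

{\em Call a sequence $(\sigma_1,\dots,\sigma_t)$ of pairwise disjoint cyclic permutations admissible if each $\sigma_j$ moves $r_j$, and has length $2p\lambda$ for $j\le q$ and length $s$ for $j>q$. Generate the permutations on the chords. Among the admissible sequences which consist of switches, choose one uniformly at random.}

\smallskip

{\bf Phase 3 -- Removing Short Cycles}

{\em Let $\rho=\pi\sigma_1\cdots\sigma_q$. Check that every cycle of $\rho$ has length at least $L=\lfloor n/\lambda^7\rfloor$.}

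\smallskip

{\bf Phase 4 -- Merging Cycles}

{\em Find $j>q$ such that $\rho\sigma_j$ has only one cycle.}

\section{The analysis of the algorithm}

If the algorithm succeeds, then $\tilde G$ is hamiltonian by Lemma~\ref{lem:switch} with $\tau=\sigma_1\cdots\sigma_q\sigma_j$. We show that each phase aas succeeds.

\smallskip

{\bf Phase 1.}
The expected number of cycles of $\pi$ is $1+\frac12+\dots+\frac1n=O(\lambda)$, so aas $q\le\lambda^2$ by Markov's inequality. From now on $\pi$ and the roots are fixed. The estimates below are uniform in them.

\smallskip

{\bf Phase 2.}
This phase aas succeeds by Lemma~\ref{lem:link}. We claim that, given its success, \emph{the chosen sequence is uniformly distributed over all admissible sequences}.

Indeed, let $\varphi$ be a permutation of $[n]$ fixing every root. Replacing the permutation $g$ on each chord by $\varphi g\varphi^{-1}$ preserves their joint distribution, and it conjugates the set of switches by $\varphi$. Hence the sequences $(\sigma_j)_j$ and $(\varphi\sigma_j\varphi^{-1})_j$ are equally likely to be chosen. Any two admissible sequences are related in this way, which proves the claim.

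We can now forget the graph. The cycles $\sigma_j=(r_j\ {*}\ \dots\ {*})$ are obtained by filling the starred places at random with distinct non-roots.

\smallskip

{\bf Phase 3.}
Let $\tau=\sigma_1\cdots\sigma_q$, let $M$ be the set of points moved by $\tau$, and let $M'=M\setminus\{r_1,\dots,r_q\}$. Then $|M|\le2p\lambda^3$, and $\rho=\pi\tau$ agrees with $\pi$ outside $M$. Call distinct points $x,x'$ \emph{close} if $x'=\pi^m(x)$ for some $m$ with $|m|\le L$. Each starred entry of $\sigma_1,\dots,\sigma_q$ is, given the others, uniform on at least $n/2$ points. So the probability that some point of $M'$ is close to another point of $M$ is at most
\[
|M|\cdot\frac{2L|M|}{n/2}=O(1/\lambda).
\]

Suppose that this does not happen, and let $x\in M'$. The cycle of $\pi$ through $x$ contains a root from $M$, so it has more than $L$ points. Thus each of the sets
\[
\{\pi^{-1}(x),\dots,\pi^{-L}(x)\}\qquad\text{and}\qquad\{\pi(x),\dots,\pi^{L}(x)\}
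\]
consists of $L$ points outside $M$. The first lies on the cycle of $\rho$ through $x$, and the second on the cycle of $\rho$ through $\tau^{-1}(x)$. Since $\tau$ maps $r_1,\dots,r_q$ into $M'$, every point of $M$ is of the form $x$ or $\tau^{-1}(x)$ with $x\in M'$. Finally, every cycle of $\rho$ meets $M$, as otherwise it would be a cycle of $\pi$ avoiding $r_1,\dots,r_q$. So all cycles of $\rho$ have length at least $L$.

\smallskip

{\bf Phase 4.}
Condition on $\sigma_1,\dots,\sigma_q$ for which Phase~3 succeeds. Then $\rho$ has $O(\lambda^7)$ cycles, and each contains at least $L/2$ non-roots outside $M$. For $j>q$, the support $S_j$ of $\sigma_j$ consists of $r_j$ and a uniformly random set of $s-1$ non-roots outside $M$. It misses a given cycle of $\rho$ with probability at most
\[
\Big(1-\frac{L}{2n}\Big)^{s-1}\le e^{-\lambda/2}.
\]
By the union bound, aas each of the $\lambda^9$ sets $S_j$ meets every cycle of $\rho$.

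Condition also on such sets $S_j$. The $\sigma_j$ with $j>q$ are then independent uniform cyclic permutations with these supports. By Lemma~\ref{lem:patch}, some $\rho\sigma_j$ has at most two cycles, except with probability at most
\[
(1-1/s)^{\lambda^9}\le e^{-\lambda/(2p)}=o(1).
\]
A cyclic permutation of even length is odd, so multiplying by it changes the parity of the number of cycles. We obtained $\rho\sigma_j$ from $\pi$, which has $q$ cycles, by $q+1$ such multiplications. Hence $\rho\sigma_j$ has an odd number of cycles, and so exactly one. This proves Theorem~\ref{thm:main}.\qed

\section{Proof of the Lemma}

It remains to prove Lemma~\ref{lem:link}. We consider words whose letters are the symbols $g_{uv}$, where $uv$ is a chord taken in either direction. A word is \emph{reduced} if no letter $g_{uv}$ stands next to its inverse $g_{vu}$. Each word defines a random permutation of $[n]$. The following estimate is the standard exposure argument of Broder and Shamir \cite{BS}.

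\begin{lemma}\label{lem:word}
Let $a,b$ be reduced words of length at most $\ell$, and let $i,i'\in[n]$. If $(a,i)\ne(b,i')$, then $a(i)=b(i')$ with probability at most $6\ell^2/n$.
\end{lemma}

\begin{proof}
Let $c$ be the reduced form of $b^{-1}a$, so that the event is $c(i)=i'$. If $c$ is empty, then $i\ne i'$ and the event is impossible. Otherwise apply the letters of $c$ to $i$ one at a time, revealing values as they are needed. While the points visited are distinct, the next value has not been revealed, because $c$ is reduced. It is therefore uniform on a set containing all unvisited points, and the probability that it is $i'$ or a visited point is at most $(2\ell+1)/n$. There are at most $2\ell$ steps, and $2\ell(2\ell+1)\le6\ell^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
From each $r_j$ we follow many walks forwards and many walks backwards, and then join two of them by one more arc.

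\smallskip

{\sl Step 1: Walks in $D$.}
Every vertex of $D$ lies on at least three chords, at most one of which leads to the vertex $1$. So $D$ has minimum out-degree at least two. Take a vertex $z$ in a strong component which no arc leaves. Then there are closed walks $W_0,W_1$ from $z$ with different first arcs. Repeating each of them several times, we may assume that they have the same length $p$. Let $z\to y$ be the first arc of $W_0$.

Concatenating copies of $W_0$ and $W_1$ gives $2^d$ closed walks from $z$ of length $pd$, half of which start with $z\to y$. Put $N=\lceil n^{2/3}\rceil$. As $2^{d_j-1}\ge N$, we can fix for each $j$
\begin{itemize}
\item $N$ \emph{forward} walks, from $z$ to $z$, of length $pd_j$, and
\item $N$ \emph{backward} walks, from $y$ to $z$, of length $pd_j-1$.
\end{itemize}
For a walk $W$ in $D$, let $g_W$ be the word formed by its labels, with the label of the first arc applied first. This word is reduced: the inverse of the label of $u\to v$ is $g_{v+1,u}$, whereas the next label has the form $g_{v,\cdot}$.

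\smallskip

{\sl Step 2: Few walks collide.}
The \emph{nodes} of a forward walk with index $j$ are the pairs $(g_W,r_j)$, where $W$ is an initial segment of it. The nodes of a backward walk with index $j$ are the pairs $(g_W^{-1},r_j)$, where $W$ is a final segment of it. The empty segment is allowed, and the node given by the whole walk is its \emph{leaf}. For a given $j$, different nonempty segments give different nodes. Indeed, a label determines its arc, and the first letter applied has the form $g_{z,\cdot}$ in the forward case and $g_{z+1,\cdot}$ in the backward case.

The \emph{level} of a node $(a,r_j)$ is $a(r_j)$. Call a walk \emph{good} if none of its nodes shares a level with any other node, of any index. There are $n^{2/3+o(1)}$ nodes in all, and every walk has length $n^{o(1)}$. By Lemma~\ref{lem:word} and the union bound, a given walk fails to be good with probability at most $n^{-1/3+o(1)}$. The expected number of such walks is thus at most $n^{1/3+o(1)}$, and aas there are fewer than $N/2$ of them.

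\smallskip

{\sl Step 3: Closing the walks.}
Condition on the levels of all nodes, and assume that this last event holds. The conditioning reveals one edge of $\tilde G$ for each node with a nonempty segment. This edge joins the level of the node to the level of its \emph{parent}, the node whose segment is one arc shorter.

Let $X_j$ and $Y_j$ be the sets of levels of the leaves of the good forward and the good backward walks with index $j$, respectively. Then $|X_j|,|Y_j|\ge N/2$. Such a leaf is alone on its level and is not a parent, so just one revealed edge meets its level $i$. That edge ends at $(z+1,i)$ if $i\in X_j$, and at $(y,i)$ if $i\in Y_j$. Hence no revealed edge meets $\{z\}\times X_j$ or $\{y+1\}\times Y_j$. Revealing the label $g=g_{z,y+1}$ of $z\to y$ on $X_j$, point by point, we see that $g(X_j)\cap Y_j=\emptyset$ with probability at most
\[
\Big(1-\frac{N}{2n}\Big)^{N/2}\le\exp(-n^{1/3}/4).
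\]
So aas for every $j$ there are a good forward walk $W$ and a good backward walk $W'$ with $g\,g_W(r_j)=g_{W'}^{-1}(r_j)$. The closed walk formed by $W$, the arc $z\to y$ and $W'$ has length $2pd_j$. Its labels lead from $r_j$ back to $r_j$ through the levels of the $2pd_j$ nodes of $W$ and $W'$. Since both walks are good, these levels are distinct and are not used for any other index. They form the required switch $\sigma_j$.
\end{proof}

\noindent{\bf Remark.}
Theorem~\ref{thm:main} also holds when $\delta(G)=4$. The degree was used only to find $W_0$ and $W_1$. Define $D^*$ like $D$, but on all of $[k]$, with addition modulo $k$. It has no loops, its out-degrees are at least two, and $D=D^*-k$. We may start the numbering of $H$ anywhere, so it is enough to find $W_0,W_1$ in $D^*$ which together miss some vertex. If $D^*$ is not strongly connected, the argument of Step~1 does this. Otherwise let $C$ be a shortest cycle of $D^*$. It is induced, so each of its vertices has an out-neighbour outside $C$. Let $Q$ be a shortest walk which leaves $C$ and returns to it, with inner vertices $x_1,\dots,x_m$. Then $C\cup Q$ contains two closed walks from the first vertex of $Q$ with different first arcs. Suppose that $C\cup Q$ covers $[k]$. By the minimality of $Q$, every vertex of $C$ sends an arc to $x_1$. If $m\ge2$, an out-neighbour of $x_1$ other than $x_2$ would shorten $Q$. If $m=1$, then $x_1$ lies on a cycle of length two, so $|C|=2$ and $k=3$, whereas $k\ge5$. Hence $C\cup Q$ misses a vertex, as required.

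\end{document}
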